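\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{thrm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mc}{\mathbb{M}^{n}(c)}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}

\title{Spinorial Representation of Surfaces into $n$-dimensional Space Forms and the Least Number of Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterize the isometric immersions of surfaces into space forms of any dimension $n$ by a Dirac equation. In $\R^n$ we find the exact number of spinor fields that such a characterization requires: one is enough if and only if $n=3$, $n=4$ or $n\geq14$, and four are always enough. In the non-flat four-dimensional space forms we remove the non-vanishing hypothesis from the theorem of Bayard, Lawn and Roth. For submanifolds of dimension at least three, the characterization remains true in spheres and hyperbolic spaces. It fails in $\R^n$, where one scalar equation has to be added.
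\end{abstract}
{\it keywords:} Dirac Operator, Isometric Immersions, Spin Representation, Nilpotent Orbits.

\section{Introduction}
Behind the Weierstrass representation of surfaces lies a Dirac equation. T.~Friedrich \cite{Fr} proved that a simply connected Riemannian surface has an isometric immersion into $\R^3$ with mean curvature $H$ exactly when it carries a spinor field with
$$D\varphi=H\varphi,\qquad|\varphi|=1.$$
B.~Morel \cite{Mo} treated $S^3$ and $\HH^3$, and P.~Bayard, M.-A.~Lawn and J.~Roth \cite{BLR} the four-dimensional space forms. In $\R^4$ their conditions are
$$D\varphi=\vec H\cdot\varphi,\qquad|\varphi^+|=|\varphi^-|=1.$$
These theorems use a single spinor field, and the second fundamental form $B$ is not among their data.

The later results in arbitrary dimension give up both features. In \cite{BLR2}, submanifolds of space forms are characterized by a Killing type equation, which contains $B$, for a field with values in the whole Clifford algebra. For the equivalence with the Dirac equation, that paper refers to results in ambient dimension at most four. R.~Le\~ao and S.~Wainer \cite{LW} obtain a version with several irreducible spinors by decomposing the Clifford algebra. For Euclidean hypersurfaces of dimension $p\geq4$, S.~Forster and M.-A.~Lawn \cite{FL} show that $2^{[p/2]-1}+1$ independent solutions of the Killing type equation force the Gauss and Codazzi equations, and that this is sharp when no algebraic condition is put on the solutions. See also \cite{LR} for $p=3$, and \cite{Mor} for a Clifford algebra description of conformal maps of surfaces into $\R^n$.

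Here we extend the Dirac characterization of \cite{BLR} to every codimension (Theorem \ref{thm1}). It uses $\kappa(n)$ spinor fields, where
\begin{equation}\label{table}
\begin{array}{c|cccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&\geq14\\\hline
\kappa(n)&1&1&2&2&4&3&4&2&3&2&2&1
\end{array}
\end{equation}
and in $\R^n$ none of these numbers can be lowered (Theorem \ref{thm2}). We then remove a hypothesis from the original theorem in dimension four (Theorem \ref{thm3}), and decide when the characterization extends to submanifolds of higher dimension (Theorem \ref{thm4}).

\section{Preliminaries}
\subsection{The fundamental theorem of submanifolds in $\Mc$}
Let $\Mc$ be the simply connected space form of dimension $n$ and curvature $c=4\lambda^2$, with $\lambda\in\R\cup i\R$. Let $(M^p,g)$ be a connected oriented Riemannian manifold and $E$ an oriented vector bundle of rank $n-p\geq1$ over $M$, with a metric and a compatible connection. An immersion \emph{with normal bundle $E$} is required to induce this metric and this connection.

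A symmetric bilinear map $B:TM\times TM\to E$ defines a metric connection on $TM\oplus E$ by
$$\nabla^B_XY=\nabla_XY+B(X,Y),\qquad\nabla^B_X\nu=\nabla_X\nu-\sum_j\langle B(X,e_j),\nu\rangle e_j,$$
where $Y\in\Gamma(TM)$, $\nu\in\Gamma(E)$, and $(e_j)$ is an orthonormal basis of $TM$. The Gauss, Codazzi and Ricci equations are the components of
\begin{equation}\label{GCR}
R^B(X,Y)Z=c\,(\langle Y,Z\rangle X-\langle X,Z\rangle Y),\qquad Z\in TM\oplus E.
\end{equation}
\begin{thrm}[see \cite{DT}]
If \eqref{GCR} holds and $M$ is simply connected, there is an isometric immersion $M\to\Mc$ with normal bundle $E$ and second fundamental form $B$.
\end{thrm}

\subsection{Twisted spinor bundle}
Let $Cl_n$ be the Clifford algebra of $\R^n$, with $v^2=-|v|^2$. We view $\Lambda^j=\Lambda^j\R^n$ inside $Cl_n$, so that $\Lambda^2$ is the Lie algebra of $\Spin(n)$. Let $S=S_n$ be an irreducible complex $Cl_n$-module; its dimension is $2^{[n/2]}$. For odd $n$ the two such modules differ by the sign of the action of vectors, so an odd element of the Clifford algebra has the same kernel in both. The even part and the odd part of $Cl_n\otimes\C$ each act faithfully on $S$. There is an antilinear bijection $J:S\to S$ which either commutes with all real vectors or anticommutes with all of them. For these facts see \cite{LM}.

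We fix a spin structure on $TM\oplus E$ and denote by $\Sigma$ the associated bundle with fibre $S$. If $p=2$, this is $\Sigma M\otimes\Sigma E$. The connections of $TM$ and $E$ induce a connection $\nabla$ on $\Sigma$, and $D=\sum_{j=1}^pe_j\cdot\nabla_{e_j}$. All operations act componentwise on the bundle $\Sigma^k$ of $k$-tuples of spinors.

\subsection{Spin geometry of submanifolds in $\Mc$}
The spinor bundle of $\Mc$ is trivialized by Killing spinors with constant $\lambda$. By the spinorial Gauss formula \cite{Ba}, their restrictions to a submanifold satisfy
\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\sum_je_j\cdot B(X,e_j)\cdot\varphi+\lambda X\cdot\varphi.
\end{equation}
For a $k$-tuple $\varphi$, this equation has two consequences in which $B$ appears only through $\vec H=\frac1p\tr B$:
\begin{gather}
D\varphi=\frac p2\,\vec H\cdot\varphi-p\lambda\varphi,\label{dirac}\\
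\nabla_X\varphi-\lambda X\cdot\varphi\ \in\ \Lambda^2(TM\oplus E)\cdot\varphi\qquad\text{for all }X\in TM.\label{tangent}
\end{gather}
Given $s\in S^k$, we say that $\varphi$ is \emph{of type $s$} if its components in spin frames lie in the orbit $\Spin(n)s$. The tangent space of this orbit at $s$ is $\Lambda^2s$. So for $\lambda=0$, condition \eqref{tangent} says that $\varphi$ has constant type.

\subsection{Regular spinors}
We call $s\in S^k$ \emph{regular} if, for all orthonormal $e_1,e_2\in\R^n$,
$$w\in e_1\Lambda^2+e_2\Lambda^2\quad\text{and}\quad ws=0\qquad\Longrightarrow\qquad w=0.$$
This condition is open and $\Spin(n)$-invariant. A section of $\Sigma^k$ is regular if all its values are. Note that $e_1\Lambda^2+e_2\Lambda^2$ contains $\R^n$, and that no non-zero element of $\Lambda^2$ kills a regular $s$.

For $n=3$ and $k=1$, regular means non-zero, and the orbits are spheres. For $n=4$ and $k=1$, the even algebra $\HH\oplus\HH$ acts on $S^+\oplus S^-=\HH\oplus\HH$ by multiplication. Regular then means $s^+\neq0$ and $s^-\neq0$, and for a regular $\varphi$ condition \eqref{tangent} is equivalent to
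\begin{equation}\label{norms}
X|\varphi^\pm|^2=2\re\langle\lambda X\cdot\varphi^\mp,\varphi^\pm\rangle.
\end{equation}
These are the hypotheses of \cite[Theorem 1]{BLR}, which is thus the case $n=4$, $k=1$ of the next theorem.

\section{Main results}
\begin{thm}\label{thm1}
Let $M$ be a surface, $x_0\in M$, $E$ a bundle of rank $n-2$ as above, $\vec H\in\Gamma(E)$ and $k\geq\kappa(n)$. The following statements are equivalent.
\begin{enumerate}
\item Near $x_0$ there is a regular section $\varphi$ of $\Sigma^k$ satisfying \eqref{tangent} and
$$D\varphi=\vec H\cdot\varphi-2\lambda\varphi.$$
\item Near $x_0$ there is a regular section $\varphi$ of $\Sigma^k$ satisfying \eqref{killing} for a symmetric $B$ with $\frac12\tr B=\vec H$.
\item A neighbourhood of $x_0$ has an isometric immersion into $\Mc$ with normal bundle $E$ and mean curvature vector $\vec H$.
\end{enumerate}
The fields $\varphi$ in 1 and 2 are the same, and $B$ is the second fundamental form. If $M$ is simply connected and $\varphi$ is defined on all of $M$, so is the immersion.
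\end{thm}

\begin{thm}\label{thm2}
Let $n\geq3$ and $k\geq1$. A tuple $s\in S^k$ with the following property exists if and only if $k\geq\kappa(n)$:
\begin{quote}
for every simply connected surface $M$ and all $E$, $\vec H$, the equation $D\varphi=\vec H\cdot\varphi$ has a solution of type $s$ if and only if $M$ has an isometric immersion into $\R^n$ with normal bundle $E$ and mean curvature vector $\vec H$.
\end{quote}
When $k\geq\kappa(n)$, all $s$ in a dense open subset of $S^k$ have this property.
\end{thm}

\begin{rem}
A $\Spin(n)$-invariant set is a union of orbits. So with fewer than $\kappa(n)$ spinors, no $\Spin(n)$-invariant pointwise condition can play the role of Friedrich's condition $|\varphi|=1$. This is the sense in which \eqref{table} is optimal. For $c\neq0$ we claim only that Theorem \ref{thm1}, as stated, fails for $k<\kappa(n)$, since regular tuples do not exist.
\end{rem}

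Most of the work lies in two algebraic propositions, proved in Sections \ref{secupper} and \ref{seclower}.
\begin{prop}\label{upper}
If $k\geq\kappa(n)$, the regular tuples are dense in $S^k$.
\end{prop}
\begin{prop}\label{lower}
If $n\geq6$ and $1\le k<\kappa(n)$, then for any $2k$ elements of $S$ there is an isotropic $3$-plane in $\C^n$, with basis $\eps_1,\eps_2,\eps_3$, such that $\eps_1\eps_2\eps_3$ kills all of them.
\end{prop}

\noindent{\it Proof of Theorem \ref{thm1}:}
$1\Rightarrow2$. By \eqref{tangent} and regularity, there is a unique smooth $1$-form $\eta$ with values in $\Lambda^2(TM\oplus E)$ such that
\begin{equation}\label{eta}
\nabla_X\varphi=\eta(X)\cdot\varphi+\lambda X\cdot\varphi.
\end{equation}
The Dirac equation says that $\sum_ie_i\,\eta(e_i)-\frac p2\vec H$ kills $\varphi$ (here $p=2$). By regularity this element is zero. Write
$$\eta(X)=\eta^T(X)-\frac12\sum_je_j\,B(X,e_j)+\eta^E(X),$$
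with $\eta^T(X)\in\Lambda^2TM$, $\eta^E(X)\in\Lambda^2E$, and $B$ bilinear with values in $E$. Then
$$\sum_ie_i\,\eta^T(e_i)+\frac12(\tr B-p\vec H)-\frac12\sum_{i<j}e_ie_j\big(B(e_i,e_j)-B(e_j,e_i)\big)+\sum_ie_i\,\eta^E(e_i)=0.$$
The four terms lie in $Cl(TM)$, $E$, $\Lambda^2TM\otimes E$ and $TM\otimes\Lambda^2E$ respectively. Hence
\begin{equation}\label{split}
\sum_ie_i\,\eta^T(e_i)=0,\qquad\tr B=p\vec H,\qquad B\text{ is symmetric},\qquad\eta^E=0.
\end{equation}
On a surface $\eta^T(X)=\theta(X)e_1e_2$ for a $1$-form $\theta$, and the first equation gives $\theta=0$. This proves \eqref{killing}.

$2\Rightarrow3$. As in \cite{Fr,BLR,BLR2}, we compute a curvature. Whenever \eqref{eta} holds, $\nabla'=\nabla-\eta$ is the spin lift of the metric connection $\nabla'_XZ=\nabla_XZ-[\eta(X),Z]$ on $TM\oplus E$. Its curvature is therefore multiplication by a bivector $\Omega(X,Y)$. Let $\Theta(X,Y)=\nabla'_XY-\nabla'_YX-[X,Y]$. Differentiating $\nabla'_X\varphi=\lambda X\cdot\varphi$ gives
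\begin{equation}\label{curv}
\big(\Omega(X,Y)-\lambda^2(YX-XY)-\lambda\Theta(X,Y)\big)\cdot\varphi=0.
\end{equation}
Under \eqref{killing} we have $\nabla'=\nabla^B$ and $\Theta=0$, so $\Omega(X,Y)=\lambda^2(YX-XY)$ by regularity. Since
$$[YX-XY,Z]=4(\langle Y,Z\rangle X-\langle X,Z\rangle Y),$$
this is \eqref{GCR}, and the fundamental theorem applies.

$3\Rightarrow1$. By Proposition \ref{upper}, there are $k$ Killing spinors whose values at the image of $x_0$ form a regular tuple. Their restriction is regular near $x_0$ and satisfies \eqref{dirac} and \eqref{tangent}.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thm2}:}
Let $k\geq\kappa(n)$ and let $s$ be regular. A solution of type $s$ gives an immersion by Theorem \ref{thm1}. Conversely, the constant field $s$ on $\R^n$ restricts to a solution of type $s$ on any immersed surface.

Now let $k<\kappa(n)$ and let $s\in S^k$ be arbitrary. We construct a solution of type $s$ with $\vec H=0$ for which there is no immersion.

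Suppose $n\geq6$. Proposition \ref{lower} gives $w=\eps_1\eps_2\eps_3$ killing $s$ and $Js$, so that $ws=\bar ws=0$. Choosing a Hermitian orthogonal basis of the isotropic $3$-plane, we may assume $\eps_j=e_{2j-1}+ie_{2j}$ with $e_1,\dots,e_6$ orthonormal. Write $\eps_2\eps_3=\alpha_1-i\alpha_2$ with $\alpha_1,\alpha_2$ real bivectors. Let $M$ be the flat plane spanned by $e_1,e_2$, and give $E=M\times M^\perp$ the connection whose spin lift is $d+\alpha_1dx_1+\alpha_2dx_2$. The constant field $s$ satisfies
$$Ds=(e_1\alpha_1+e_2\alpha_2)s=\tfrac12(w+\bar w)s=0.$$
The curvature $[\alpha_1,\alpha_2]$ is not zero, since otherwise the non-zero nilpotent operator $\eps_2\eps_3$ would be normal. But by the Gauss equation a flat minimal surface in $\R^n$ is totally geodesic, so its normal bundle is flat.

The remaining case is $n=5$, $k=1$. The group $\Spin(5)=Sp(2)$ is transitive on the spheres of $S=\HH^2$, so we may assume $(e_1e_2+e_3e_4)s=0$. Let $M$ be a disc in the round sphere and $E=TM\oplus\R$. Using the same frame in both copies of $TM$, the connection form of $\Sigma$ is a multiple of $e_1e_2+e_3e_4$. So $s$ is parallel. But a minimal surface in $\R^5$ cannot have positive curvature.\hfill$\square$

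\section{Proof of Proposition \ref{upper}}\label{secupper}
Adding components preserves regularity, so we take $k=\kappa(n)$. For $n=3,\dots,7$ the even algebra $Cl_n^0$ is
$$\HH,\qquad\HH\oplus\HH,\qquad\HH(2),\qquad\C(4),\qquad\R(8),$$
and in each case $S^k\simeq Cl_n^0$ as a real $Cl_n^0$-module. If $s$ corresponds to an invertible element and $ws=0$ with $w$ odd, then $e_1w=0$. So such tuples are regular, and they are dense.

For $n\geq8$ we count dimensions, following the method used for generic stabilizers of spin representations (see \cite{GG}). It has to be applied here to elements of degree three, which do not lie in the Lie algebra. The \emph{relative rank} of an endomorphism is its rank divided by the dimension of the space.

\subsection{Ranks of bivectors}
We use the following facts from \cite[Chapters 5 and 6]{CM}. The nilpotent $O(m,\C)$-orbits in $\mathfrak{so}(m,\C)=\Lambda^2\C^m$ are classified by their Jordan types on $\C^m$. These are the partitions $\mu$ of $m$ whose even parts have even multiplicity. The closure order is the dominance order. If $\mu^*$ is the dual partition and $o$ the number of odd parts, the orbit has dimension
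\begin{equation}\label{dimorbit}
\frac12\Big(m^2-m-\sum_i(\mu_i^*)^2+o\Big).
\end{equation}
We omit the parts equal to $1$ from the notation. The relative rank $\tau$ on $S_m$ is non-decreasing in the dominance order, and takes the values
\begin{equation}\label{ranks}
\begin{array}{c|ccccccc}
\mu&(2^2)&(2^4)&(2^6)&(3)&(3^2,2^2)&(4^2)&(5)\\\hline
\tau&1/4&3/8&29/64&1/2&9/16&5/8&3/4
\end{array}
\end{equation}
To see this, put the element in an $\mathfrak{sl}_2$ and let $U_j$ be the irreducible $\mathfrak{sl}_2$-module of dimension $j$. Then $S_m$ is a multiple of a tensor product with the following factors: $U_2$ for each part $3$, $U_4$ for each part $5$, $\Lambda U_2=U_2\oplus2U_1$ for each pair $2^2$, and $\Lambda U_4=U_5\oplus2U_4\oplus3U_1$ for each pair $4^2$. The dimension of the kernel is the number of irreducible summands. The Clebsch--Gordan rule gives $1-\tau=\frac34,\frac{10}{16},\frac{35}{64},\frac12,\frac7{16},\frac6{16},\frac14$.

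\begin{lem}\label{bivector}
Let $m\geq4$. For $0\neq(z,\alpha)\in\C\oplus\Lambda^2\C^m$, let $\tau$ be the relative rank of $z+\alpha$ on $S_m$.
\begin{enumerate}
\item If $\tau<\frac12$, then $z=0$ and $\alpha$ is nilpotent of some type $(2^{2j})$. Its orbit has dimension $2j(m-2j-1)\leq(m-1)^2/4$.
\item For $t<1$, the set $\{\tau\leq t\}$ has dimension at most $\binom m2$. Its dimension is also at most $[m/2]+\delta$, where $\delta$ is the largest dimension of a nilpotent orbit of relative rank at most $t$.
\end{enumerate}
\end{lem}
\begin{proof}
The eigenvalues of $\alpha$ on $S_m$ have the form $\pm h_1\pm\dots\pm h_{[m/2]}$, with all choices of signs. If some $h_i\neq0$, changing the $i$-th sign shows that no eigenvalue has multiplicity above $\frac12\dim S_m$; this argument also appears in \cite{FL}. So $\tau<\frac12$ forces $\alpha$ to be nilpotent and $z=0$. Point 1 now follows from \eqref{ranks} and \eqref{dimorbit}.

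The set in point 2, together with the origin, is a proper closed cone. Cut it by the $[m/2]$ homogeneous equations which say that $\alpha$ is nilpotent. This lowers the dimension by at most $[m/2]$, and $z=0$ on the intersection.
\end{proof}

\subsection{Ranks of elements of degree three}
Put $m=n-2$. Consider the pairs $([\eps],w)$, where $[\eps]$ is an isotropic line in $\C^n$ and $0\neq w\in\eps\cdot\Lambda^2\C^n$. Let $f_n(\rho)$ be the dimension of the set of pairs for which $w$ has relative rank $\rho$ on $S$.

The lines $[\eps]$ form a quadric of dimension $m$. Fix one, write $\eps=e_1+ie_2$ with $e_1,e_2$ orthonormal, and let $\C^m$ be the orthogonal complement of $e_1,e_2$. Since $\eps^2=0$ and $\eps e_1e_2=i\eps$, the elements of $\eps\cdot\Lambda^2\C^n$ are the
$$w=\eps(z+\alpha+\bar\eps u),\qquad z\in\C,\quad\alpha\in\Lambda^2\C^m,\quad u\in\C^m.$$
They form a space of dimension $1+\binom{n-1}2$, so the set of all pairs has dimension $\binom n2$.

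We have $S=\eps S\oplus\bar\eps S$, and $S'=\eps S=\ker\eps$ is an irreducible $Cl_m$-module. The element $w$ acts as $-4u$ on $\eps S$ and as $(z+\alpha)\eps$ on $\bar\eps S$. Its image is therefore $uS'+(z+\alpha)S'$. There are four cases.
\begin{itemize}
\item[(A)] $u$ is not isotropic. Then $\rho=\frac12$.
\item[(B)] $u\neq0$ is isotropic and $w':=u(z+\alpha)$ is zero. On $S'$ the image of $u$ equals its kernel, so $\rho=\frac14$. The map $(z,\alpha)\mapsto w'$ has image $u\cdot\Lambda^2\C^m$, of dimension $1+\binom{m-1}2$, so its kernel has dimension $m-1$. These pairs form a set of dimension $m+2(m-1)=3m-2$.
\item[(C)] $u\neq0$ is isotropic and $w'\neq0$ has relative rank $\rho'$ on $S'$. Then $\rho=\frac14+\frac12\rho'$. Counting $[\eps]$, the pair $([u],w')$, the scale of $u$ and the kernel above, these pairs form a set of dimension at most $2m+f_m(\rho')$.
\item[(D)] $u=0$. Then $\rho=\frac12\tau$, with $\tau$ as in Lemma \ref{bivector}.
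\end{itemize}
For $n\geq6$ we get $\rho\geq\frac18$ in every case. Hence $\rho\geq\frac5{16}$ in case (C) when $n\geq8$. With Lemma \ref{bivector}, this list proves:

\begin{lem}\label{strata}
Let $n\geq8$. If $\rho<\frac3{16}$, then $\rho=\frac18$ and $w=\eps_1\eps_2\eps_3$ for a basis of an isotropic $3$-plane. Moreover $f_n(\frac18)=3n-12$, and
$$f_n(\rho)\leq\frac{(n-1)^2}4\ \text{ if }\rho<\frac14,\qquad f_n(\rho)\leq\binom{n-1}2\ \text{ if }\rho<\frac5{16},\qquad f_n(\rho)\leq\binom n2\ \text{ always}.$$
\end{lem}
The isotropic $3$-planes form a variety of dimension $3n-15$. So the elements $w$ with $\rho=\frac18$, taken without the line $[\eps]$, form a cone of dimension $3n-14$.

\subsection{The dimension count}
\begin{lem}\label{count}
Let $n\geq8$ and $N=2k\dim S$. The regular tuples are dense in $S^k$ if
\begin{equation}\label{goal}
3n-14\leq N/8\qquad\text{and}\qquad f_n(\rho)\leq N\rho\quad\text{for all }\rho\geq3/16.
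\end{equation}
\end{lem}
\begin{proof}
An element $w$ of relative rank $\rho$ kills a subspace of codimension $N\rho$ in $S^{2k}\simeq\C^N$. By \eqref{goal}, the lines $[w]$ of that relative rank form a family of dimension less than $N\rho$. So all these subspaces lie in a proper algebraic subset $Z$ of $S^{2k}$.

Suppose $s$ is not regular. Then $(\eps a+\bar\eps\bar a)s=0$ for some $\eps=e_1+ie_2$ and $a\in\Lambda^2\C^n$ with $\eps a\neq0$. As $S=\eps S\oplus\bar\eps S$, both terms kill $s$. Applying $J$ to the second, we see that $\eps a$ kills $(s,Js)$, so $(s,Js)\in Z$. The pairs $(s,Js)$ are a real form of $S^{2k}$. Hence the non-regular tuples lie in a proper real algebraic subset of $S^k$.
\end{proof}

By Lemma \ref{strata}, condition \eqref{goal} holds as soon as
$$N\geq\max\Big\{8(3n-14),\ \tfrac43(n-1)^2,\ 2(n-1)(n-2),\ \tfrac85n(n-1)\Big\}.$$
For $n=8,9,11,12$ the maximum, rounded up, is $90,116,180,220$, while $N=96,128,192,256$. For $n\geq16$ the maximum is $2(n-1)(n-2)\leq2^{[n/2]+1}=N$. Four dimensions remain.

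\medskip
\noindent{\it The case $n=10$.} Here $N=128$ and $3n-14=16=N/8$. For $\frac3{16}\leq\rho<\frac14$ we have $f_{10}(\rho)\leq20<24$, and $f_{10}(\frac12)\leq45<64$. Case (B) gives $22\leq32$. Case (C) requires $16+f_8(\rho')\leq32+64\rho'$. This holds because $f_8(\frac18)=12$, and $f_8(\rho')\leq28$ for $\rho'\geq\frac3{16}$.

There remains case (D) with $\frac12\leq\tau<1$, where the dimension must be at most $64\tau$. If $\tau\geq\frac9{16}$, it is at most $8+28=36$. Otherwise $\tau=\frac12$, as $\dim S_8=16$. By \eqref{ranks} the nilpotent types to consider have parts at most $3$, so they are dominated by $(3^2)$, of dimension $18$. Lemma \ref{bivector} gives the bound $8+4+18=30\leq32$.

\medskip
\noindent{\it The case $n=15$.} Here $N=256$, $3n-14=31\leq32$ and $f_{15}(\frac12)\leq105<128$. Case (B) gives $37\leq64$. Case (C) requires $f_{13}(\rho')\leq38+128\rho'$. This follows from Lemma \ref{strata}, whose bounds are $36$, $66$ and $78$ for $\rho'<\frac14$, $\frac14\leq\rho'<\frac5{16}$ and $\rho'\geq\frac5{16}$.

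In case (D), with $\frac14<\tau<1$, the dimension must be at most $128\tau$. We apply Lemma \ref{bivector} with $m=13$. In the first two rows below, the type is the one given by its first point. In the next three, \eqref{ranks} shows that every nilpotent type of relative rank at most $\tau$ is dominated by a listed type.
$$\begin{array}{c|c|c|c|c}
\tau&\text{types}&\text{orbit dimensions}&\text{bound for the pairs}&128\tau\text{ is at least}\\\hline
3/8&(2^4)&32&13+32=45&48\\
29/64&(2^6)&36&13+36=49&58\\
{[1/2,\,9/16)}&(3,2^4),\ (3^2)&42,\ 38&13+6+42=61&64\\
{[9/16,\,5/8)}&(3^4)&52&13+6+52=71&72\\
{[5/8,\,3/4)}&(4^2,3)&56&13+6+56=75&80\\
{[3/4,\,1)}&&&13+78=91&96
\end{array}$$
Thus \eqref{goal} holds.

\medskip
\noindent{\it The cases $n=13,14$.} Up to the sign of the action of vectors on each summand, $S_{15}$ restricts to $S_{14}$ and to $S_{13}^2$. A regular element of $S_{15}$ remains regular under these restrictions. This completes the proof of Proposition \ref{upper}.\hfill$\square$

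\section{Proof of Proposition \ref{lower}}\label{seclower}
Up to signs again, $S_{10}$ restricts to $S_8^2$, and both $S_{12}$ and $S_{13}$ restrict to $S_{11}^2$. So it is enough to treat
$$(n,2k)=(6,2),\ (7,6),\ (8,4),\ (9,6),\ (11,4).$$
Let $\mathcal X\subset Gr(3,\C^n)$ be the manifold of isotropic $3$-planes $L$, and let $Q$ be the spinor bundle on $\mathcal X$ with fibre $S/(L\cdot S)$ (see \cite{Ku}). If $\eps_1,\eps_2,\eps_3$ is a basis of $L$, then $L\cdot S$ is the kernel of $\eps_1\eps_2\eps_3$. The given spinors define a section of $Q^{\oplus2k}$, and we must show that it has a zero. It suffices to prove $c_{top}(Q)^{2k}\neq0$ in rational cohomology.

Let $x_1,x_2,x_3$ be the Chern roots of $L^*$. Write $\pi_j$ for their power sums and $\sigma_\mu$ for their Schur polynomials. The Chern roots of $L^\perp/L$ are $\pm y_1,\dots,\pm y_\ell$, where $\ell=[n/2]-3$, together with $0$ if $n$ is odd. Since the bundle $\C^n$ is trivial, $\sum_iy_i^{2j}=-\pi_{2j}$ for $j\geq1$. The weights of $S$ show that the Chern roots of $Q$ are $\frac12(\pi_1\pm y_1\pm\dots\pm y_\ell)$. Therefore
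$$c_{top}(Q)=\begin{cases}
\frac12\pi_1=\frac12\sigma_1&\text{if }n=6,7,\\[2pt]
\frac14(\pi_1^2+\pi_2)=\frac12\sigma_2&\text{if }n=8,9,\\[2pt]
\frac1{16}(\pi_1^4+2\pi_1^2\pi_2-\pi_2^2-2\pi_4)=\frac12\sigma_{31}&\text{if }n=11.
\end{cases}$$
The manifold $\mathcal X$ is the zero set of a transverse section of $\mathrm{Sym}^2L^*$, so its class in the Grassmannian is $\prod_{i\leq j}(x_i+x_j)=8\sigma_{321}$. The $\sigma_\mu$ with at most three parts and $\mu_1\leq n-3$ form a basis of the cohomology of the Grassmannian, the others vanish there, and products of Schur polynomials have non-negative coefficients \cite{Fu}. So we only need to find one such $\sigma_\mu$ in $\sigma_{321}\,c_{top}(Q)^{2k}$.

By Pieri's rule, $\sigma_{321}\sigma_1^2$ contains $\sigma_{332}$ and $\sigma_{321}\sigma_1^6$ contains $\sigma_{444}$. This settles $n=6,7$. By the same rule, successive multiplications by $\sigma_2$ produce the terms
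$$321\to332\to433\to543\to644\to664\to666,\qquad\text{and also}\quad543\to554.$$
So $\sigma_{321}\sigma_2^4$ contains $\sigma_{554}$ and $\sigma_{321}\sigma_2^6$ contains $\sigma_{666}$, which settles $n=8,9$. Finally, by the Littlewood--Richardson rule, four multiplications by $\sigma_{31}$ produce
$$321\to433\to644\to765\to877,$$
which settles $n=11$.\hfill$\square$

\section{Weierstrass representation of surfaces in $\R^n$}
As in \cite{Fr,BLR,BLR2}, the immersion is obtained by one integration. Let $M$ be a simply connected surface, $s$ a regular tuple, and $\varphi$ a solution of type $s$ of $D\varphi=\vec H\cdot\varphi$. The stabilizer of $s$ in $\Spin(n)$ is finite. So the spin frames of $TM\oplus E$ in which $\varphi$ has components $s$ form a finite covering of $M$. Choose a section of this covering, and let $\xi:TM\oplus E\to\R^n$ give the coordinates in that frame.
\begin{prop}
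The form $\xi_{|TM}$ is closed, and $F=\int\xi$ is an isometric immersion. The map $\xi$ identifies $E$ with the normal bundle of $F$, preserving connections, and sends $\vec H$ to the mean curvature vector.
\end{prop}
\begin{proof}
By Theorem \ref{thm1}, $\nabla^B\varphi=0$. In the chosen frame, the connection form of $\nabla^B$ thus kills $s$, and so it vanishes. This means that $X(\xi(Z))=\xi(\nabla^B_XZ)$ for all $Z\in\Gamma(TM\oplus E)$. All the assertions follow, since $B$ is symmetric and $\xi$ is a fibrewise isometry.
\end{proof}

\section{Surfaces in $S^4$ and $\HH^4$}
The theorem of \cite{BLR} assumes that $\varphi^+$ and $\varphi^-$ have no zeros. When $\lambda\neq0$, the half-spinors of a Killing spinor can vanish at a point of the surface. The assumption is in fact not needed.
\begin{thm}\label{thm3}
Let $p=2$, $n=4$ and $\lambda\neq0$. Let $\varphi\in\Gamma(\Sigma)$ be a solution of \eqref{dirac} and \eqref{norms} which is not identically zero. Then $\varphi$ satisfies \eqref{killing} on all of $M$, for a smooth symmetric $B$ with $\frac12\tr B=\vec H$ which satisfies \eqref{GCR}. If $M$ is simply connected, it therefore has an isometric immersion into $\mathbb M^4(c)$ with normal bundle $E$ and mean curvature vector $\vec H$.
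\end{thm}
\begin{proof}
By \eqref{norms}, $\big|d|\varphi|^2\big|\leq2|\lambda||\varphi|^2$, so $\varphi$ has no zero. Suppose $\varphi^+(x_0)=0$, and set $P(X)=\nabla_X\varphi^+-\lambda X\cdot\varphi^-$. Condition \eqref{norms} reads $\re\langle P(X),\varphi^+\rangle=0$. Differentiating it at $x_0$ gives $\re\langle P(X),\nabla_X\varphi^+\rangle=0$. The Dirac equation gives $\sum_ie_i\cdot P(e_i)=\vec H\cdot\varphi^+=0$ at $x_0$. Hence, at this point,
$$\sum_i|P(e_i)|^2=-\sum_i\re\langle P(e_i),\lambda e_i\cdot\varphi^-\rangle=\re\Big\langle\sum_ie_i\cdot P(e_i),\lambda\varphi^-\Big\rangle=0.$$
So $X\mapsto\nabla_X\varphi^+=\lambda X\cdot\varphi^-$ is injective at $x_0$, and the zero is isolated. The same holds for $\varphi^-$.

Away from these isolated points, Theorem \ref{thm1} gives $B$ satisfying \eqref{killing} and \eqref{GCR}. The Gauss equation reads $|B|^2=4|\vec H|^2+2c-2K$, with $K$ the curvature of $M$, so $B$ is bounded near $x_0$. In a conformal coordinate $\zeta$, the Codazzi equation for $\beta=B(\partial_\zeta,\partial_\zeta)$ is
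$$\nabla_{\partial_{\bar\zeta}}\beta=g(\partial_\zeta,\partial_{\bar\zeta})\,\nabla_{\partial_\zeta}\vec H.$$
A bounded solution on a punctured disc is a weak solution on the whole disc, and is smooth by elliptic regularity. As $\beta$ and $\vec H$ determine $B$, the form $B$ extends smoothly. Equations \eqref{killing} and \eqref{GCR} extend by continuity.
\end{proof}
For $\lambda=0$ the assumption cannot be removed: the round sphere with $E=TM$ carries a parallel half-spinor, but has no minimal isometric immersion into $\R^4$.

\section{Submanifolds of higher dimension}
Let $n>p\geq3$. We call $s\in S^k$ \emph{strongly regular} if it is killed by no non-zero element of $\Lambda^1\oplus\Lambda^3$, and by no non-zero element of $(\Lambda^1\oplus\Lambda^2)\otimes\C$. This is an open invariant condition, and it implies regularity. The next lemma uses the stabilizer states of Majorana fermion codes \cite{BTL}.

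\begin{lem}\label{strong}
Strongly regular tuples exist for $k=\dim S$. If $n\geq20$, they exist for $k=1$.
\end{lem}
\begin{proof}
Odd elements act faithfully on $S$, and so does the simple Lie algebra $(\Lambda^1\oplus\Lambda^2)\otimes\C\simeq\mathfrak{so}(n+1,\C)$. Thus a basis of $S$ is strongly regular.

Let $n\geq20$, and let $r$ be the even number among $n+1$ and $n+2$. There is a self-dual binary code $\mathcal C$ of length $r$ and minimum weight at least $6$: see \cite{CS} for $22\leq r\leq42$, and take direct sums for larger $r$. The monomials $e_I\in Cl_r$, $I\in\mathcal C$, commute. Let $s\in S_r$ be a common unit eigenvector. If $I'\notin\mathcal C=\mathcal C^\perp$, then $e_{I'}$ anticommutes with one of them, so $\langle e_{I'}s,s\rangle=0$.

The word $(1,\dots,1)$ belongs to $\mathcal C$, so $s$ lies in a half-spin module. Through $e_j\mapsto e_je_r$ this module is a $Cl_n$-module of dimension $2^{[n/2]}$, and we identify it with $S$, changing the sign of the map if necessary. Every monomial $e_{I'}\in Cl_n$ of degree $1$ to $4$ then satisfies $\langle e_{I'}s,s\rangle=0$. For $w$ in either space of the definition, $w^*w$ has degree at most $4$; in the first case this is because it is real, even and self-adjoint, while real $6$-vectors are skew-adjoint. Hence $|ws|=|w|$.
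\end{proof}
We do not know whether $20$ is optimal. For these values of $k$, every submanifold of $\Mc$ locally carries a strongly regular solution of \eqref{dirac} and \eqref{tangent}, by restriction of Killing spinors. The converse depends on $c$.

\begin{thm}\label{thm4}
Let $n>p\geq3$, and let $\varphi\in\Gamma(\Sigma^k)$ be a strongly regular solution of \eqref{dirac} and \eqref{tangent}. Define $\eta$ by \eqref{eta}, and let $B(X,Y)$ be the $E$-component of $[Y,\eta(X)]$. Then $B$ is symmetric and $\tr B=p\vec H$.
\begin{enumerate}
\item If $c\neq0$, then \eqref{killing} and \eqref{GCR} hold. So $M$ has local isometric immersions into $\Mc$ with normal bundle $E$ and second fundamental form $B$.
\item If $c=0$, then $\mathrm{Scal}_g\leq p^2|\vec H|^2-|B|^2$. The conclusion of 1 holds if and only if equality holds everywhere.
\end{enumerate}
Moreover, for all $n>p\geq3$, all $k$ and all $s\in S^k$, there are $M$ and $E$ such that $D\varphi=0$ has a solution of type $s$, while no open subset of $M$ has a minimal isometric immersion into $\R^n$.
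\end{thm}
\begin{proof}
The element $\sum_ie_i\,\eta(e_i)-\frac p2\vec H$ lies in $\Lambda^1\oplus\Lambda^3$ and kills $\varphi$, so \eqref{split} holds as before. Thus $\nabla'=\nabla^B+A$, where $A_X=-[\eta^T(X),\cdot\,]$ is a skew endomorphism of $TM$, and $\Theta$ is the torsion of the metric connection $\nabla+A$ on $TM$. If $A=0$, then \eqref{killing} holds, and \eqref{GCR} follows as in Theorem \ref{thm1}.

If $\lambda\neq0$, then \eqref{curv} and strong regularity give $\Theta=0$. So $A=0$ by uniqueness of the Levi-Civita connection.

If $\lambda=0$, then \eqref{curv} shows that $\nabla'$ is flat. The Gauss equation of the subbundle $TM$ gives, for the curvature $R^A$ of $\nabla+A$,
$$\sum_{i,j}\langle R^A(e_i,e_j)e_j,e_i\rangle=p^2|\vec H|^2-|B|^2.$$
Put $A_{ijl}=\langle A_{e_i}e_j,e_l\rangle$. The components of degree $1$ and $3$ of the first equation in \eqref{split} are
$$\sum_iA_{iil}=0,\qquad A_{ijl}+A_{jli}+A_{lij}=0.$$
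Now $R^A(X,Y)=R(X,Y)+(\nabla_XA)_Y-(\nabla_YA)_X+[A_X,A_Y]$. By the first identity, the sum above equals $\mathrm{Scal}_g-\sum A_{ijl}A_{jli}$. By the second, $\sum A_{ijl}A_{jli}=-\frac12\sum A_{ijl}^2$. Therefore
$$\mathrm{Scal}_g+\frac12\sum A_{ijl}^2=p^2|\vec H|^2-|B|^2,$$
which proves 2.

For the last assertion, take $M=\mathrm{Sol}\times\R^{p-3}$, where $\mathrm{Sol}$ has the metric $e^{2t}dx^2+e^{-2t}dy^2+dt^2$, and let $E$ be trivial and flat. Complete $e_1=e^{-t}\partial_x$, $e_2=e^t\partial_y$, $e_3=\partial_t$ by parallel frames of the other factors. The field $\varphi$ with constant components $s$ satisfies
$$\nabla_{e_1}\varphi=-\tfrac12e_1e_3\cdot\varphi,\qquad\nabla_{e_2}\varphi=\tfrac12e_2e_3\cdot\varphi,\qquad\nabla_{e_j}\varphi=0\quad(j\geq3),$$
so $D\varphi=0$. The Ricci tensor of $M$ is $-2dt^2$. A minimal immersion into $\R^n$ would satisfy $\mathrm{Ric}(X,X)=-|B(X,\cdot)|^2$, so $B(e_j,\cdot)=0$ for $j\neq3$. Then $\tr B=0$ gives $B=0$, which contradicts $\mathrm{Ric}\neq0$.
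\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C. B\"ar, \emph{Extrinsic bounds for eigenvalues of the Dirac operator}, Ann. Glob. Anal. Geom. \textbf{16} (1998) 573--596.
\bibitem{BLR} P. Bayard, M.-A. Lawn and J. Roth, \emph{Spinorial representation of surfaces into 4-dimensional space forms}, arXiv:1210.7386.
\bibitem{BLR2} P. Bayard, M.-A. Lawn and J. Roth, \emph{Spinorial representation of submanifolds in Riemannian space forms}, Pacific J. Math. \textbf{291} (2017) 51--80.
\bibitem{BTL} S. Bravyi, B. Terhal and B. Leemhuis, \emph{Majorana fermion codes}, New J. Phys. \textbf{12} (2010) 083039.
\bibitem{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold (1993).
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{A new upper bound on the minimal distance of self-dual codes}, IEEE Trans. Inform. Theory \textbf{36} (1990) 1319--1333.
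\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold theory: beyond an introduction}, Springer (2019).
\bibitem{FL} S. Forster and M.-A. Lawn, \emph{Generalised Killing spinors and Euclidean hypersurfaces}, arXiv:2611.06766.
\bibitem{Fr} T. Friedrich, \emph{On the spinor representation of surfaces in Euclidean $3$-space}, J. Geom. Phys. \textbf{28} (1998) 143--157.
\bibitem{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press (1997).
\bibitem{GG} S. Garibaldi and R. Guralnick, \emph{Spinors and essential dimension}, arXiv:1601.00590.
\bibitem{Ku} A. Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, arXiv:math/0512013.
\bibitem{LR} M.-A. Lawn and J. Roth, \emph{Isometric immersions of hypersurfaces in 4-dimensional manifolds via spinors}, arXiv:0803.2621.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press (1989).
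\bibitem{LW} R. Le\~ao and S. Wainer, \emph{Immersion in $\R^n$ by complex irreducible spinors}, arXiv:1912.00294.
\bibitem{Mo} B. Morel, \emph{Surfaces in $\mathbb S^3$ and $\HH^3$ via spinors}, arXiv:math/0204090.
\bibitem{Mor} K. Moriya, \emph{Holomorphic structures for surfaces in Euclidean $n$-space}, arXiv:1707.07246.
\end{thebibliography}
\end{document}
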